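\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Monodromy of the elliptic Ruijsenaars spectrum]
{Monodromy of the elliptic Ruijsenaars spectrum on bounded partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The joint eigenvalues of the elliptic Ruijsenaars operators on bounded partitions are continued analytically in the nome. In every rank, for all large levels coprime to the number of particles and for all but finitely many couplings, the resulting Galois group is the largest one allowed by the symmetries of the model, up to index two. As a consequence, neither the eigenvalues nor the norms of the eigenfunctions can be expressed by radicals in theta functions.
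\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
At the trigonometric level, the eigenvalue problem for the commuting difference operators of Ruijsenaars \cite{rui} has a closed solution. The eigenfunctions are Macdonald polynomials, the eigenvalues are elementary symmetric polynomials in explicit variables, and the norms are products \cite[Chapter VI]{mac}. At the elliptic level one has a Bethe Ansatz for integral coupling \cite{bil} and power series in the nome for generic coupling \cite{lns}, where the evaluation of the norms is raised as an open problem. Van Diejen and G\"orbe \cite{dg1} found a finite-dimensional version of the problem, which quantizes the compact system of \cite{fg}. They restricted the operators for $n+1$ particles to the partitions inside an $n\times m$ rectangle and obtained an orthogonal eigenbasis, whose elements are polynomials in the joint eigenvalues. The eigenvalues themselves and the norms are explicit at nome $p=0$ \cite{dv}, and at coupling $\mathrm g=1$, where the model becomes a Wess-Zumino-Witten fusion ring \cite{dg2}. The question remains whether Macdonald's formulas for these quantities have elliptic counterparts.

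Below we answer this question in the negative, by computing the Galois group of the spectrum. The model has two evident symmetries: multiplication of the eigenvalues by roots of unity, and charge conjugation. We fix any $n\geq1$, take $m$ large and coprime to $n+1$, and exclude finitely many rational values of $\mathrm g>0$. We then prove that analytic continuation in the disc $|p|<1$ realizes every permutation of the spectrum compatible with these symmetries, subject to at most one parity condition (Theorem \ref{main:thm}). For instance, all self-conjugate levels are branches of the ground state eigenvalue, up to the roots of unity. It follows that no eigenvalue and no norm can be obtained from theta functions by radicals. It also follows that the perturbation series for the joint eigenvalues of the untruncated model are transcendental over the meromorphic functions of the parameters.

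That energy levels may be branches of a single function was discovered by Bender and Wu \cite{bw} for the quartic oscillator, and proved in that case by Eremenko and Gabrielov \cite{eg}. Takemura \cite{tak} studied the continuation of Lam\'e eigenvalues in the nome. The closest earlier theorem known to us is due to Eremenko, Gabrielov, Mondello and Panov \cite{egmp}, who determined the irreducible factors of the Lam\'e spectral polynomials by means of flat geometry. These works deal with differential equations in one variable. For short Heisenberg chains, Galois groups of the ground state have been computed in \cite{bm}. We are not aware of an earlier determination of such a group for an elliptic model with more than two particles.

Our proof follows the familiar scheme of combining a transposition with a transitivity statement (cf. \cite{har}), and it draws on two sources of permutations. First, the poles of the perturbation series turn into square root branch points, a mechanism described in \cite{bd,gms} for the Mathieu and Lam\'e equations. Second, modular transformations connect different points at which the model is free. They thereby realize the Galois symmetry of the fusion ring \cite{bg,cg} as a monodromy, together with a bosonic analog of it. One of these two symmetries is multiplication modulo $m+n+1$ and the other is multiplication modulo $m$. Their incompatibility forces every orbit into general position.

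Section \ref{sec2} describes the spectrum as a function of the nome, with a first order computation deferred to Appendix \ref{app}. The modular symmetries are treated in Section \ref{sec3} and the branch points in Section \ref{sec4}. The main theorem is stated and proved in Section \ref{sec5}. Its consequences, and the cases that remain open, are collected in Section \ref{sec6}.

\begin{note}
We put $N=n+1$ and $M=N+m$, where $m\geq3$ is coprime to $N$. Let $\mathfrak h=\{x\in\mathbb R^N\mid \sum x_a=0\}$, with roots $\alpha_{ab}=\boldsymbol e_a-\boldsymbol e_b$, root lattice $\cQ$, weight lattice $\cP$, Weyl group $W=S_N$ and Weyl vector $\rho$. Indices are read modulo $N$, and $\alpha_a=\alpha_{a,a+1}$. The projection of $\sum_{a\in J}\boldsymbol e_a$ onto $\mathfrak h$ is denoted by $\varepsilon_J$, and $x^*=(-x_N,\ldots,-x_1)$. We write
\begin{equation*}
\theta(z)=\vartheta_1(\pi z;p),\quad p=e^{\pi i\tau},\qquad E_r(\xi)=\sum_{|J|=r}\prod_{a\in J}e^{2\pi i\xi_a},\quad E=(E_1,\ldots,E_n).
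\end{equation*}
On $\mathfrak h_\C$ the map $E$ separates the orbits of $W\ltimes\cQ$, and $dE$ is invertible where no root takes an integral value. A translation by $\cP$ acts on the values of $E$ as a \emph{rotation} $(\mathrm e_r)\mapsto(\omega^r\mathrm e_r)$ with $\omega^N=1$.
\end{note}

\section{The spectrum as a function of the nome}\label{sec2}

\subsection{Operators on bounded partitions}
The partitions $\lambda\subset m^n$ are identified with the set $\Lambda$ of weights whose \emph{labels} $l_a=\ip{\alpha_a}{\lambda}$ ($1\leq a\leq n$) and $l_N=m+\ip{\alpha_N}{\lambda}$ are nonnegative. For $\mathrm g>0$ let $\eta=1/(N\mathrm g+m)$ and $\gamma=\mathrm g\eta$. The Ruijsenaars operators are
\begin{equation}\label{Dr}
(D_rf)(x)=\sum_{|J|=r}\ \prod_{a\in J,\,b\notin J}\frac{\theta(x_a-x_b+\gamma)}{\theta(x_a-x_b)}\,f(x+\eta\varepsilon_J)\qquad(1\leq r\leq n).
\end{equation}
Choose integers $h,h'$ with $mh+Nh'=1$, taking $h'$ even if $N$ is even, and put
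\begin{equation}\label{u}
u=(\eta-h)/N,\qquad\text{so that}\quad \eta=Nu+h,\quad \gamma=-mu+h'.
\end{equation}
To $\lambda\in\Lambda$ we attach the vector $y=N\lambda-m\rho$. If $d\equiv b-a \pmod N$ with $1\leq d\leq n$, then
\begin{equation}\label{diff}
y_a-y_b=N(l_a+\cdots+l_{b-1})-dm.
\end{equation}
In particular $N\nmid y_a-y_b$ and $|y_a-y_b|\leq nm$.

We need the following facts from \cite[Sections 2, 4 and 5]{dg1}.
\begin{itemize}
\item[(a)] The operators $D_r$ restrict to commuting operators on the functions defined at the points $\xi_\lambda=\eta\lambda+\gamma\rho$, $\lambda\in\Lambda$.
\item[(b)] At $p=0$ their joint eigenvalues are the distinct vectors $E(\xi_\nu)$, $\nu\in\Lambda$, and the Macdonald polynomials $P_\mu$, $\mu\in\Lambda$, are linearly independent on these points.
\item[(c)] A diagonal conjugation turns the restricted operators into the matrices $A_r$ of Pieri coefficients. In terms of $u$, their entries are
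\begin{equation}\label{psi}
(A_r)_{\lambda,\lambda+\varepsilon_J}=\prod_{\substack{a<b\\ a\notin J,\ b\in J}}\psi(y_a-y_b),\qquad
\psi(j)=\frac{\theta((j+m)u)\,\theta((j-M)u)}{\theta(ju)\,\theta((j-N)u)},
\end{equation}
where $|J|=r$ and $\lambda,\lambda+\varepsilon_J\in\Lambda$. All other entries vanish.
\end{itemize}
Notice that $\psi(N-j)=\psi(j)$. The value of $\psi$ at $p=0$ is denoted by $\psi_0$. From now on $u$ may be any complex number, and the values \eqref{u} are called \emph{physical}.

The joint spectrum of the $A_r$ is stable under rotations, as is seen by conjugating with $\mathrm{diag}(\omega^{|\lambda|})$. On the vectors $E(\xi_\nu)$ the rotations act by shifting the labels of $\nu$ cyclically. A shift by one step changes the class of $\nu$ in $\cP/\cQ$ by $\pm m$. Each rotation class therefore has $N$ elements, exactly one of which lies in
\begin{equation*}
X=\Lambda\cap\cQ.
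\end{equation*}
The elements of $X$ are called \emph{states}, and a state is referred to by $\nu$ or by $y=N\nu-m\rho$. Since the $y_a$ lie in fixed distinct classes modulo $N$, a state is determined by the orbit $Wy$. Moreover $\xi_\nu\equiv uy$ modulo $\cQ$. We put $X^+=\{\nu\in X\mid\nu^*=\nu\}$ and $X^-=X\setminus X^+$, so that
\begin{equation*}
|X|=\frac1N\binom{n+m}{n},\qquad |X^+|=\binom{\lfloor N/2\rfloor+\lfloor m/2\rfloor}{\lfloor N/2\rfloor}.
\end{equation*}

\subsection{Theta functions}
The matrices $A_r$ have poles in $u$. These disappear when the operators act on theta functions, as in \cite{has,kom}. Let $\Theta$ be the space of entire, $W$-invariant and $\cP$-periodic functions on $\mathfrak h_\C$ satisfying
\begin{equation*}
f(x+\tau\beta)=e^{-2\pi im(\ip{\beta}{x}+\tau|\beta|^2/2)}f(x)\qquad(\beta\in\cQ).
\end{equation*}
With $e^\mu=e^{2\pi i\ip{\mu}{x}}$, it has the basis $\vartheta_\nu=\sum_{\mu\in W\nu+m\cQ}p^{(|\mu|^2-|\nu|^2)/m}e^\mu$, $\nu\in X$. On $\cP$-periodic functions, $D_r$ is unchanged when $(\eta,\gamma)$ is replaced by $(Nu,-mu)$. We use this to define $D_r$ for all $u\in\C$.

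\begin{lemma}[Holomorphic Model]\label{theta:lem}
\emph{(i)} The operators $D_r$ preserve $\Theta$. Their matrices are holomorphic in $(u,p^2)$ for $u\in\C$ and $|p|<1$.

\emph{(ii)} After the substitution $p^2=s^N$ and a diagonal conjugation, these matrices take the form $\sum_{k\geq0}s^kD_r^{(k)}$. Here $D_r^{(0)}=\mathrm{diag}(E_r(uy))$, and the entry $(\mu,\nu)$ of $D_r^{(k)}$ vanishes if $\|\mu-\nu\|_\infty>k$.

\emph{(iii)} The joint spectrum of the $A_r$ consists of the $N$ rotations of the joint spectrum on $\Theta$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $f\in\Theta$. Under $x\mapsto x+\tau\beta$, the term $J$ of $D_rf$ acquires the multiplier of $f$ times $e^{-2\pi i(N\gamma+m\eta)\ip{\varepsilon_J}{\beta}}=1$. Hence $D_rf$ has the required symmetries. It has at most simple poles, along the hyperplanes $\ip{\alpha}{x}\in\Z+\tau\Z$. The affine reflection in such a hyperplane multiplies $D_rf$ by a function that equals $1$ on the hyperplane, which excludes a simple pole.

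The entry $(\mu,\nu)$ of the matrix is the Fourier coefficient of $e^\mu$ in $D_r\vartheta_\nu$, so it is holomorphic for $p\neq0$. Put $\mathsf z_a=e^{-\alpha_a}$ for $a\leq n$ and $\mathsf z_N=p^2e^{-\alpha_N}$. The coefficients in \eqref{Dr} are convergent power series in $\mathsf z_1,\ldots,\mathsf z_N$, with constant terms $e^{2\pi i\gamma\ip{\rho}{\varepsilon_J}}$. The same holds for $e^{-\nu}\vartheta_\nu$, with constant term $1$, because $\vartheta_\nu$ is the orbit sum of a dominant affine weight. A monomial of degree $k$ in the $\mathsf z_a$ has the form $p^{2j}e^{\mu-\nu}$ with $k=Nj+\ip{\rho}{\nu-\mu}$ and $\|\mu-\nu\|_\infty\leq k$. This proves (i), and (ii) follows upon conjugating by $\mathrm{diag}(s^{\ip{\rho}{\nu}})$.

For physical $u$, restriction to the points $\xi_\lambda$ intertwines the two actions of $D_r$. By (b) it is injective on $\Theta$ for small $p$. This gives (iii) for such $u$ and $p$, and the identity theorem gives it in general.
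\end{proof}

Call $u$ \emph{admissible} if the $A_r$ are holomorphic at $(u,0)$ and have simple joint spectrum there. This excludes only a discrete set. All physical values and all irrational real values are admissible. For admissible $u$, the joint eigenvalues on $\Theta$ are germs $\mathbf e_\nu=(\mathrm e_{1,\nu},\ldots,\mathrm e_{n,\nu})$ at $p=0$, indexed by $X$, with $\mathbf e_\nu|_{p=0}=E(uy)$. For physical $u$ these are the eigenvalues of \cite{dg1}. Continuation along loops in the unit disc yields the \emph{monodromy group}
\begin{equation*}
H_u\subset\Sym(X).
\end{equation*}
Since $p=0$ is not a branch point, $H_u$ is the Galois group of the field generated by the $\mathrm e_{r,\nu}$ over the field $\cM$ of meromorphic functions of $\tau$ in the upper half plane $\mathbb H$. The map $x\mapsto-x$ preserves $\Theta$ and interchanges $D_r$ with $D_{N-r}$. Hence $\mathrm e_{r,\nu^*}=\mathrm e_{N-r,\nu}$, and $H_u$ commutes with $*$.

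\begin{lemma}[First Order]\label{first:lem}
As meromorphic functions of $u$, the coefficients of $p^2$ are given by $\mathbf e_\nu=E(uy)+p^2\,dE_{uy}(\zeta)+O(p^4)$, where
\begin{equation*}
\zeta_a=\varsigma\Bigl(\prod_{j\neq a}\psi_0(y_j-y_a)-\prod_{j\neq a}\psi_0(y_a-y_j)\Bigr),\qquad
\varsigma=\frac{\sin(\pi mu)\sin(\pi Mu)}{\pi\sin(\pi Nu)}.
\end{equation*}
\end{lemma}

The proof is given in Appendix \ref{app}.

\section{Modular symmetry}\label{sec3}

\begin{proposition}[Galois Permutations]\label{modular:prp}
There is a group $H\subset\Sym(X)$ with the following properties.

\emph{(i)} One has $H_u=H$ for all real admissible $u$ outside a set of rational numbers that is finite modulo $\Z$.

\emph{(ii)} For $L\in\{m,M\}$ and $k\in(\Z/L\Z)^\times$, there is a permutation $\pi_{L,k}$ of $X$ that normalizes $H$, commutes with $*$, and satisfies
\begin{equation}\label{pi}
\pi_{L,k}(y)\in kWy+L\cP.
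\end{equation}
\end{proposition}

\begin{proof}
Let $\cB\subset\C\times\mathbb H$ be the set of points $(u,\tau)$ at which the $A_r$ are holomorphic and have simple joint spectrum. Its complement is a proper analytic subset. The rotation classes of joint eigenvalues form a covering of $\cB$. For admissible $u$ and large $\operatorname{Im}\tau$ its fiber is labeled by $X$. Any two such points can be joined by a path in $\cB$ that preserves the labels.

\emph{Equivariance.} The group $\Gamma=SL_2(\Z)\ltimes\Z^2$ acts on $\C\times\mathbb H$ in the standard way. An element of $\Gamma$ multiplies $\theta(ju)$, $j\in\Z$, by $e^{\Phi_0+j^2\Phi_1}$, with holomorphic functions $\Phi_0,\Phi_1$ independent of $j$. It therefore multiplies every $\psi(j)$ by the same factor $e^\Phi$, where $\Phi=2mM\Phi_1$. The number of factors in \eqref{psi} is $\frac12r(N-r)-\ip{\rho}{\varepsilon_J}$. Up to a diagonal conjugation independent of $r$, the matrix $A_r$ is thus multiplied by $e^{\Phi r(N-r)/2}$. So each element of $\Gamma$ preserves $\cB$ and lifts to an automorphism of the covering that commutes with $*$. Where $e^\Phi=1$, the scalars constitute a rotation, and the lift does not change the class of an eigenvalue.

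\emph{(i)} The curves $u=a_1\tau+a_2$, with $(a_1,a_2)\in\mathbb R^2$, will be called \emph{leaves}. The group $\Gamma$ permutes them through its affine action on $\mathbb R^2$. For $b\in\cB$, let $H_b$ be the monodromy group of the covering along the leaf through $b$. Its order depends only on the leaf. Loops can be pushed into nearby leaves, so $H_b\subset H_{b'}$ for $b'$ near $b$. The leaves with a monodromy group of maximal order therefore form a nonempty, open and $\Gamma$-invariant subset of $\mathbb R^2$.

In $\mathbb R^2/\Z^2$, the $SL_2(\Z)$-orbit of a point of infinite order is dense. The orbit of a point of order $k$ consists of all points of that order, and these become dense as $k\to\infty$. The remaining leaves are therefore rational and finite in number modulo $\Z^2$.

Let $\cB'$ be obtained from $\cB$ by removing these leaves. On $\cB'$ the groups $H_b$ are locally constant. A path in $\cB$ with endpoints in $\cB'$ can be deformed into $\cB'$, so it transports these groups into each other. Applying this to paths that preserve the labels gives (i).

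\emph{(ii)} In \eqref{psi}, each argument in the numerator can be paired with one in the denominator from which it differs by $\pm Lu$. Let $j\neq0$ and $u\to k/L$. The ratio $\theta((j\pm L)u)/\theta(ju)$ tends to $(-1)^k$ if $L\nmid j$, and to $(-1)^k(j\pm L)/j$ if $L\mid j$. On the leaves $u=k/L$, with $k$ a unit, the $A_r$ are thus constant matrices independent of $k$. Also $\psi(j)=1$ on these leaves when $j\not\equiv0,N\pmod L$.

For $L=M$ one of these leaves is $\mathrm g=1$, and for $L=m$ one of them is the limit $\mathrm g\to0$. By (b), the joint spectrum consists of the vectors $E((\nu+\rho)/M)$, respectively $E(\nu/m)$, with $\nu\in\Lambda$. These are distinct. So all the leaves $u=k/L$ lie in $\cB$, and the sheet labeled $y$ has the constant value $E(ky/L)$ on them.

Take a matrix in $SL_2(\Z)$ with first column $(k',L)$, where $kk'\equiv1\pmod L$. Followed by a translation, it gives $g\in\Gamma$ mapping the leaf $u=k/L$ to the leaf $u=1/L$. On this leaf $e^\Phi=1$, because $\psi(j)=1$ on both leaves for a suitable $j$. Hence $g$ sends the sheet $y$ to the sheet $y'$ for which $E(y'/L)$ is a rotation of $E(ky/L)$. This defines $\pi_{L,k}$ and gives \eqref{pi}.

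Finally, fix a labeled base point $b\in\cB'$ with real $u$. By construction, $\pi_{L,k}$ is the lift of $g$ at $b$, followed by transport along a path in $\cB$ from $g(b)$ to $b$. Both maps respect the groups $H_b$. So $\pi_{L,k}$ normalizes $H$.
\end{proof}

Since $N\cP\subset\cQ$ and $N$ is prime to $m$, Eq. \eqref{pi} for $L=m$ says that $\pi_{m,k}(\nu)$ is the state in the orbit $kW\nu+m\cQ$. We denote by $G$ the group generated by $H$ and all the $\pi_{L,k}$. It normalizes $H$ and commutes with $*$.

\section{Branch points}\label{sec4}

\subsection{Resonances}
Fix $\delta>0$, and put $B=N!\lceil 2n/\delta+1\rceil^N$ and $K=NB$. A \emph{modulus} is an integer $\ell$ with $\ell\geq\delta m$ and $\ell>2KN$ that divides neither $m$ nor $M$. Two states lie in the same \emph{block} if $y'\in Wy+\ell\cQ$, i.e. if their eigenvalues coincide at $(u,p)=(1/\ell,0)$. A block has at most $B$ elements.

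A root $\beta$ is \emph{resonant} for $y$ if $\ip{\beta}{y}\equiv jN\pmod\ell$ for some $|j|\leq K$. A state is \emph{tame} if it has at most one pair $\pm\beta$ of resonant roots and $\ip{\beta}{y}\not\equiv0\pmod\ell$ for every root $\beta$. This property depends only on the block. A \emph{link} is a pair of states $\{y,y+N\alpha\}$, with $\alpha=\alpha_{ab}$ a root, such that $\ell'=\ip{\alpha}{y}+N$ is divisible by $\ell$. Its two ends lie in the same block. The \emph{weight} of a tame link is
\begin{equation}\label{weight}
C=\frac1{\ell'^2}\prod_{j\neq a,b}\psi_0(y_j-y_a)\Big|_{u=1/\ell}.
\end{equation}
It can be computed from either end, because $\psi_0(N-j)=\psi_0(j)$.

\begin{proposition}[Local Monodromy]\label{local:prp}
Let $\ell$ be a modulus and $C\neq0$. Then $H$ contains an element that interchanges the ends of every tame link of weight $C$, fixes all other tame states, and fixes every state that is alone in its block.
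\end{proposition}

\begin{proof}
Put $u=1/\ell+\epsilon$, and let $\mathcal O$ be the ring of holomorphic germs at $\epsilon=0$. Take a generic combination $D=\sum c_rD_r$, with eigenvalues $Z_\nu=\sum_kZ_{\nu,k}(\epsilon)p^{2k}$. The $Z_{\nu,k}$ are meromorphic, the functions $Z_{\nu,0}$ are distinct, and the numbers $Z_{\nu,0}(0)$ separate the blocks. We consider a tame block.

\emph{Clusters.} Suppose that $y'\equiv wy$ modulo $\ell\cQ$ and $\|\nu'-\nu\|_\infty\leq K$. If $w(b)=a\neq b$, then $y_b-y_a\equiv N(\nu'_a-\nu_a)$, so $\alpha_{ab}$ is resonant. Thus $w$ is the identity or the reflection in the resonant root $\alpha$. As $\ell>2KN$, it follows that $\nu'=\nu$, or that $\nu'=\nu+j\alpha$ with $j$ determined by $\ip{\alpha}{y}+jN\equiv0$. The block therefore splits into \emph{clusters} of one or two states, with distances larger than $K$ between different clusters. A cluster with $|j|=1$ is a link.

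Write $D$ as in Lemma \ref{theta:lem}(ii). By successive conjugations with matrices $1+s^kT^{(k)}$, we remove modulo $s^{K+1}$ all entries that connect different blocks. This requires division only by units of $\mathcal O$, and it retains the vanishing property of Lemma \ref{theta:lem}(ii). Each cluster $\mathfrak c$ is then a direct summand modulo $s^{K+1}$. By Hensel's lemma over the fraction field of $\mathcal O$, the characteristic polynomial of this summand is $\prod_{\nu\in\mathfrak c}(Z-Z_\nu)$ modulo $s^{K+1}$. The truncation $F_{\mathfrak c}$ of this product after the term $p^{2B}$ is therefore holomorphic at $\epsilon=0$.

\emph{Scaling limit.} Let $F=\prod(Z-Z_\nu)$, with the product taken over the block. It is holomorphic near $(\epsilon,p)=(0,0)$, and it differs from $\prod_{\mathfrak c}F_{\mathfrak c}$ by a multiple of $p^{2B+2}$. Substitute
\begin{equation*}
Z=Z_{\nu,0}(0)+\epsilon\hat Z,\qquad p^2=\kappa\epsilon^2,
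\end{equation*}
and divide by $\epsilon^{\deg F}$. As $\epsilon\to0$, the result converges locally uniformly in $(\hat Z,\kappa)$ to the product of the corresponding limits of the $F_{\mathfrak c}$.

Let $\hat Z_\nu=Z'_{\nu,0}(0)$, and let $\mathsf f$ be the differential of $\sum c_rE_r$ at $y/\ell$. By tameness, $\mathsf f$ is a generic linear form on $\mathfrak h_\C$. For $y'$ in the block one has $\hat Z_{\nu'}=\mathsf f(\tilde y')$, where $\tilde y'$ is the element of $Wy'$ congruent to $y$. So these numbers are distinct. A cluster $\{\nu\}$ contributes the factor $\hat Z-\hat Z_\nu$. For a cluster $\{\nu,\nu'\}$ we have $F_{\mathfrak c}=(Z-Z_{\nu,0})(Z-Z_{\nu',0})+p^2R$ with $R$ holomorphic. Evaluating at $Z=Z_\nu$ shows that its contribution is
\begin{equation}\label{quad}
(\hat Z-\hat Z_\nu)(\hat Z-\hat Z_{\nu'})-\kappa\,(\hat Z_\nu-\hat Z_{\nu'})\operatorname*{Res}_{\epsilon=0}Z_{\nu,1}.
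\end{equation}

By Lemma \ref{first:lem} the residue vanishes unless the cluster is a link. For a link with $\alpha=\alpha_{ab}$, the only singular factor is $\psi_0(y_b-y_a)=\psi_0(\ell')$. It occurs in $\zeta_a$ and $\zeta_b$, and its residue is $\varsigma/\ell'$. Since $\psi_0(y_b-y_j)=\psi_0(y_j-y_a)$ at $\epsilon=0$, we get $\operatorname{Res}\zeta=\varsigma^2\ell'C'\alpha$, where $C'$ is the weight of the link. Moreover $\tilde y'=y-\ell'\alpha$. Hence the discriminant of \eqref{quad} equals
\begin{equation*}
\ell'^2\,\mathsf f(\alpha)^2\,(1+4\varsigma^2C'\kappa).
\end{equation*}
Here $\varsigma$ is finite and nonzero, because $\ell$ is a modulus.

\emph{The loop.} Choose a loop in the $\kappa$-plane that starts at $0$, runs to the vicinity of $-1/(4\varsigma^2C)$, encircles this point once, and returns along the same path. Let it avoid the finitely many points at which the limit polynomial of a tame block has a multiple root. For small irrational real $\epsilon$, we obtain a loop $p^2=\kappa\epsilon^2$, which lifts to a loop in the $p$-plane based at $0$. After a slight perturbation, it defines an element of $H_u=H$. This element preserves all blocks, and on the tame blocks it acts as it does on the roots of the limit polynomials.
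\end{proof}

\subsection{Transpositions}
For two particular moduli, all states can be controlled at once.

\begin{lemma}[Transpositions]\label{transposition:lem}
For large $m$, the group $H$ contains a transposition of two states of $X^+$. If $N\geq3$, it also contains an element $(y\ z)(y^*\ z^*)$ with $y,z\in X^-$ and $z\neq y,y^*$.
\end{lemma}

\begin{proof}
Take $\delta=\frac12$ and $\ell=nm-(i+1)N$, where $i=0$, or $i=1$ and $N\geq3$. This is a modulus for large $m$. By Eq. \eqref{diff}, a state has at most one difference exceeding $(n-1)m$, and this difference is of the form $y_a-y_{a+1}$. Since no difference is divisible by $N$, a resonant root satisfies $|\ip{\beta}{y}|\geq\ell-KN>(n-1)m$. So a state is tame unless $y_a-y_{a+1}=\ell$.

In that exceptional case, let $y+\ell\beta$ with $0\neq\beta\in\cQ$ be a permutation of a state. If $\beta_b<0<\beta_c$, then $y_b-y_c\geq2\ell-nm>(n-1)m$. Hence $\beta$ is a negative multiple of $\alpha_a$, and the bound $nm$ on differences forces $\beta=-\alpha_a$. Then $y+\ell\beta\in Wy$, so $y$ is alone in its block. The elements provided by Proposition \ref{local:prp} thus move nothing but ends of tame links.

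Every link has $\ell'=\pm\ell$. It is therefore of the form $\{y,y-N\alpha_a\}$ with $y_a-y_{a+1}=\ell+N$, i.e. with $l_a=m-i$. Its weight is $\ell^{-2}\prod_{d=1}^{n-1}\psi_0(y_a-y_{a-d})$. Recall that $X$ contains one state from each rotation class of labels.

For $i=0$ there is thus a single link, $\{0,\alpha_{1N}\}\subset X^+$ in terms of $\nu$. Its weight is $\ell^{-2}\prod_d\psi_0(dm)\neq0$. This yields the first assertion.

For $i=1$ there are $n$ links, distinguished by the index $1\leq r\leq n$ for which $l_{a-r}=1$. Their weights are
\begin{equation*}
C_r=\ell^{-2}\prod_{1\leq d<r}\psi_0(dm)\prod_{r\leq d<n}\psi_0(dm-N).
\end{equation*}
As $m\to\infty$, exactly two sines in this product tend to zero, one in the numerator for $d=1$ and one in the numerator for $d=n-1$. The other sines have nonzero limits independent of $r$. The product of the two small sines is $\sin(\pi N/\ell)\sin(2\pi N/\ell)$ for $r=1,n$, and $\sin^2(\pi N/\ell)$ for $1<r<n$. Hence $C_1\neq0$, and $C_r/C_1\to\frac12$ for $1<r<n$. The links $r=1$ and $r=n$ are disjoint and are interchanged by $*$. Since $H$ commutes with $*$, the element attached to $C_1$ has the required form.
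\end{proof}

\section{The Galois group}\label{sec5}

\subsection{Main result}
Let $\Sym^*(X^-)$ be the group of permutations of $X^-$ that commute with $*$, and let $\Alt^*(X^-)$ be its subgroup of even permutations. These are the Weyl groups of types $B$ and $D$ and of rank $|X^-|/2$. For $n=1$ the set $X^-$ is empty.

\begin{theorem}[Monodromy]\label{main:thm}
For every $n\geq1$ there is an integer $m_0$ with the following property. Let $m\geq m_0$ be coprime to $n+1$. Then for all $\mathrm g>0$ outside a finite set of rational numbers, the Galois group $H$ of the joint spectrum satisfies
\begin{equation}\label{main}
\Sym(X^+)\times\Alt^*(X^-)\ \subset\ H\ \subset\ \Sym(X^+)\times\Sym^*(X^-).
\end{equation}
In particular, the orbits of analytic continuation are $X^+$ and $X^-$, and the group induced on $X/*$ is exactly $\Sym(X^+)\times\Sym(X^-/*)$.
\end{theorem}

The physical values of $u$ fill a bounded interval, and $u$ is rational exactly when $\mathrm g$ is. So it suffices to prove \eqref{main} for the group $H$ of Proposition \ref{modular:prp}. The second inclusion holds because $H$ commutes with $*$.

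For the first inclusion we let $m$ run through an arbitrary infinite set of integers prime to $N$, and we show that it holds for infinitely many of them. All states and sets below depend on $m$. We pass to infinite subsets of values of $m$ freely, and \emph{eventually} means for all large $m$ in the current set.

\subsection{Typical states}
The next lemma is where the two moduli $m$ and $M$ are used together. For $\mathbf y=(y^1,\ldots,y^r)\in X^r$ and $\mathbf c\in\cQ^r$, we write $\ip{\mathbf c}{\mathbf y}=\sum_s\ip{c^s}{y^s}$.

\begin{lemma}[Rare Events]\label{rare:lem}
Let $r\in\{1,2\}$, and let $S\subset X^r$ be nonempty and $G$-invariant.

\emph{(i)} For fixed $\mathbf c\in\cQ^r$ and $(i,j)\in\Z^2\setminus\{0\}$, the proportion of $\mathbf y\in S$ with $\ip{\mathbf c}{\mathbf y}=im+j$ tends to zero as $m\to\infty$.

\emph{(ii)} There is a $\delta>0$, depending only on $n$, such that at least half of the elements of $S$ satisfy $|\ip{\alpha}{y^s}|\geq2\delta m$ for all roots $\alpha$ and all $s$.
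\end{lemma}

\begin{proof}
Each $\pi_{L,k}$ permutes $S$. It therefore suffices to bound, uniformly in $\mathbf y$, the proportion of units $k$ for which $\pi_{L,k}(\mathbf y)$ has the property in question.

(i) One has $im+j\equiv j\pmod m$ and $im+j\equiv j-iN\pmod M$. Choose $L$ such that the corresponding integer $j'$ is nonzero. By Eq. \eqref{pi}, the unit $k$ must solve $kb\equiv j'\pmod L$ for one of at most $N!^r$ integers $b$. Each of these congruences has at most $|j'|$ solutions, while the number of units tends to infinity.

(ii) Take $L=m$, and recall that $\ip{\alpha}{y}\neq0$ for every state. A violation requires $kb/m$ to be at a nonzero distance less than $2\delta$ from $\Z$, for one of boundedly many integers $b$. As $k$ varies, $kb/m$ runs uniformly through the reduced fractions modulo $1$ with some denominator. Denominators below $1/(2\delta)$ do not contribute, and reduced fractions with large denominator equidistribute. The proportion of such $k$ thus tends to zero with $\delta$, uniformly in $b$ and $m$.
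\end{proof}

Call $\mathbf y$ \emph{typical} if it satisfies the following three conditions:
\begin{itemize}
\item the inequalities in (ii) hold;
\item each equation in (i) eventually fails;
\item each $\ip{\mathbf c}{\mathbf y}$ is eventually zero or eventually nonzero.
\end{itemize}
The vectors $\mathbf c$ for which it is eventually zero are the \emph{relations} of $\mathbf y$. By a diagonal argument, $S$ contains a typical element. This element can also be chosen to avoid, eventually, each of countably many further events whose proportion tends to zero.

A root $\alpha$ is \emph{free} for a typical state $y$ if there is no relation $\beta-k\alpha$ with $k\in\Z$ and $\beta\neq\pm\alpha$ a root.

\begin{lemma}[Free Roots]\label{free:lem}
Let $\alpha$ be free for a typical state $y$. Then eventually $\ell=|\ip{\alpha}{y}+N|$ is a modulus, and $\{y,y+N\alpha\}$ is a tame link of nonzero weight. In particular, $y+N\alpha\in Hy$.
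\end{lemma}

\begin{proof}
By Eq. \eqref{diff} and typicality, all labels of $y$ tend to infinity, so $y+N\alpha$ is a state. Also $\ell\geq\delta m$. Let $\beta$ be zero or a root different from $\pm\alpha$. A congruence $\ip{\beta}{y}\equiv im+jN\pmod\ell$ with bounded $i,j$ amounts to an equality
\begin{equation}\label{cong}
\ip{\beta-k\alpha}{y}=im+(j+k)N
\end{equation}
with bounded $k$. This can hold infinitely often only if $i=0$ and $\beta-k\alpha$ is a relation. The case $\beta=0$ shows that $\ell$ divides neither $m$ nor $M$. For roots $\beta$, the case $i=0$ gives tameness, and the case $i=\pm1$ shows that the numerators in \eqref{weight} are nonzero. Now apply Proposition \ref{local:prp}.
\end{proof}

We associate with $X^+$ the space $V=\{x\in\mathfrak h\mid x^*=x\}$, and with $X^-$ the space $V=\mathfrak h$. The lattice $\cQ\cap V$ has a basis of roots. For $X^+$ this basis consists of the $\alpha_{a,N+1-a}$ with $a\leq N/2$. If $\alpha\in V$ and $\beta\neq\pm\alpha$ are roots, then no $\beta-k\alpha$ is orthogonal to $V$. A typical state in $V$ is called \emph{generic} if all its relations are orthogonal to $V$. All roots in $V$ are then free.

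\begin{lemma}[General Position]\label{generic:lem}
Every nonempty $G$-invariant subset $S$ of $X^\pm$ contains a generic state.
\end{lemma}

\begin{proof}
Let $\ip{c}{\alpha}\neq0$. The states $y\in S$ with $\ip{c}{y}=0$ and $y+N\alpha\in S$ have vanishing proportion, by Lemma \ref{rare:lem}(i) applied to $y+N\alpha$. Choose a typical $y\in S$ that avoids all these events. By Lemma \ref{free:lem},
\begin{equation}\label{orth}
\text{every free root is orthogonal to every relation.}
\end{equation}

Within this proof we renumber the coordinates so that $y_1>\cdots>y_N$. We write $\bar a=N+1-a$, and $\bar c$ for the reversal of a vector $c$. We claim that every relation satisfies $c_a=c_{\bar a}$. Let $a<\bar a$, and assume the claim for all smaller indices. If $\beta-k\alpha_{a\bar a}$ is a relation, then the root $\beta$ has equal, hence zero, coordinates at $b$ and $\bar b$ for all $b<a$. For $\beta\neq\pm\alpha_{a\bar a}$ this gives $0<|\ip{\beta}{y}|<y_a-y_{\bar a}$, a contradiction. So $\alpha_{a\bar a}$ is free, and the claim follows from \eqref{orth}.

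Next let $\alpha=\alpha_{ab}$ with $y_a+y_{\bar a}\neq y_b+y_{\bar b}$, so that $\alpha+\bar\alpha$ is not a relation. Suppose that $\beta-k\alpha$ is a relation with $\beta\neq\pm\alpha$. We may assume $k>0$. By the claim, $\beta-\bar\beta=k(\alpha-\bar\alpha)$. The only solutions are $(\beta,k)=(-\bar\alpha,1)$ and, if $a$ or $b$ is the middle index, $(\beta,k)=(\alpha-\bar\alpha,2)$. In both cases $\beta-k\alpha=-(\alpha+\bar\alpha)$, a contradiction. So $\alpha$ is free.

If the sums $y_a+y_{\bar a}$ are not all equal, these free roots span $\mathfrak h$. Then $y\in X^-$, and there are no nonzero relations. If the sums are all equal, they vanish and $-y\in Wy$. Then $y\in X^+$, and the involution $a\mapsto\bar a$ pairs opposite coordinates, as $*$ does in the original numbering. The claim then says that all relations are orthogonal to $V$.
\end{proof}

\subsection{Transitivity}
We will use the following form of equidistribution.
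\begin{itemize}
\item[(E)] Let $x\in\Z^d$ depend on $m$. Suppose that for each nonzero $c\in\Z^d$ one eventually has $c\cdot x\not\equiv0\pmod m$. Then the points $kx/m$, $k\in(\Z/m\Z)^\times$, equidistribute in $\mathbb R^d/\Z^d$.
\end{itemize}
Indeed, the order $r$ of $c\cdot x$ modulo $m$ tends to infinity, and the corresponding Weyl mean is the normalized Ramanujan sum $\mu(r)/\varphi(r)$. For a generic state, (E) applies to $x=(\nu,1)\in(\cQ\cap V)\times\Z$. Otherwise we would obtain an equation as in Lemma \ref{rare:lem}(i), or a relation not orthogonal to $V$.

Fix $v\in V$ in the interior of the fundamental alcove, such that $\ip{c}{v}$ is irrational for all $c\in\cQ$ not orthogonal to $V$. Put $Y=Nv-\rho$. A \emph{box} is a small open parallelepiped $U\subset V$ around $v$, whose edges are parallel to a basis of $\cQ\cap V$ consisting of roots. We write $mU$ for the set of states with $\nu/m\in U$. These states are connected by steps along the basis.

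Decrease $\delta$ so that $|\ip{\alpha}{Y}|>2\delta$ for all roots. For $U$ small and $m$ large, an equality \eqref{cong} with $y\in mU$ and $\alpha\in V$ forces $\ip{\beta-k\alpha}{Y}=i$. Then $\beta-k\alpha$ is orthogonal to $V$, and $i=0$. The conclusion of Lemma \ref{free:lem} therefore holds for all $y\in mU$ and all roots $\alpha\in V$. Hence $mU$ lies in a single $H$-orbit.

\begin{proposition}[Transitivity]\label{transitive:prp}
For large $m$, the group $G$ is transitive on $X^+$ and on $X^-$.
\end{proposition}

\begin{proof}
Otherwise there is, for infinitely many $m$, an orbit in $X^\pm$ that misses $mU$. It contains a generic state $\nu$ by Lemma \ref{generic:lem}. By (E), eventually some $\pi_{m,k}(\nu)$ lies in $mU$. This is a contradiction.
\end{proof}

\subsection{Primitivity}

\begin{proposition}[Primitivity]\label{primitive:prp}
Let $m$ be large, and let $\sim$ be a $G$-invariant equivalence relation on $X^+$ or on $X^-$. If $y\sim z$ for some $z\neq y,y^*$, then all states of that set are equivalent.
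\end{proposition}

\begin{proof}
We use repeatedly that an element of $G$ which fixes a state also preserves its equivalence class.

\emph{Step 1: a generic state is equivalent to a neighbor.}
Let $S$ be the set of pairs $(y,z)$ with $y\sim z$ and $z\neq y,y^*$. By Proposition \ref{transitive:prp}, both coordinates are uniformly distributed on $X^\pm$. A given $c$ not orthogonal to $V$ annihilates a proportion $O(1/m)$ of $X^\pm$. We can therefore choose a typical pair $(y,z)\in S$ with $y$ and $z$ both generic.

We claim that, possibly after interchanging $y$ and $z$, there is a root $\alpha\in V$ such that no identity $\ip{\beta}{z}=k\ip{\alpha}{y}$ holds eventually, for any root $\beta$ and $k\in\Z$. To see this, work in the rational vector space of sequences modulo eventual equality. By genericity, the maps $c\mapsto\ip{c}{y}$ and $c\mapsto\ip{c}{z}$ embed $\cQ\cap V$ in this space. Let $\Pi_y$ and $\Pi_z$ be the convex hulls of the images of the roots lying in $V$. These images are precisely the vertices. The polytope $\Pi_z$ is centrally symmetric, and it contains $\ip{\beta}{z}$ for every root $\beta$, because the projection of $\beta$ onto $V$ lies in the convex hull of the roots in $V$.

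If the claim fails, then $\Pi_y\subset\Pi_z$ and $\Pi_z\subset\Pi_y$. So $z$ is the image of $y$ under a linear automorphism of $V$ that permutes the roots in $V$. Such an automorphism is the restriction of an element of $\pm W$. Hence $z=y$ or $z=y^*$, a contradiction.

For the root $\alpha$ of the claim, take $\ell=|\ip{\alpha}{y}+N|$. Since the pair is typical, $z$ eventually has no resonant root. Proposition \ref{local:prp} and Lemma \ref{free:lem} give an element of $H$ that fixes $z$ and sends $y$ to $y+N\alpha$. Thus $\nu\sim\nu+\alpha$.

\emph{Step 2: some class contains a box.}
For $X^-$, write $\alpha=\alpha_{ab}$ and use the basis $\alpha_{aj}$, $j\neq a$, no element of which is orthogonal to $\alpha$. For $X^+$, use the basis $\alpha_{a,N+1-a}$. Let $v'=v+\sigma\alpha$ and $Y'=Nv'-\rho$, where $\sigma>0$ is small and linearly independent over $\mathbb Q$ of $1$ and the coordinates of $v$. Let $U$ and $U'$ be small boxes around $v$ and $v'$. By (E), there is a unit $k$ for which $k\nu/m$ is as close to $v$ modulo $\cQ\cap V$, and $k/m$ as close to $\sigma$, as we wish. Applying $\pi_{m,k}$ to $\nu\sim\nu+\alpha$, we obtain a state $z\in mU'$ that is equivalent to a state in $mU$.

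Let $\{y,y+N\beta\}$ be a link in $mU$, with $\beta$ in the basis and $\ell=|\ip{\beta}{y}+N|$. We show that the element of Proposition \ref{local:prp} attached to this link fixes $z$. If the boxes are small enough, a root $\beta'$ can be resonant for $z$ only if $\ip{\beta'}{Y'}\in\Z\ip{\beta}{Y}$. By the choice of $v$ and $\sigma$, this forces $\beta'=\pm\beta$ and $\ip{\beta}{\alpha}=0$. This disposes of $X^-$, and of the case $\beta=\pm\alpha$ for $X^+$.

In the remaining case we are in $X^+$, so $\ip{\beta}{z}\equiv\ip{\beta}{y}\pmod{2N}$. Hence $|\ip{\beta}{z}|\neq\ell$. Since $|\ip{\beta}{z}|/\ell$ is close to $1$, the state $z$ is tame. Write $\beta=\alpha_{cd}$ and
\begin{equation*}
\Pi(Y)=\prod_{j\neq c,d}\left(1-\frac{\sin^2(\pi/\ip{\beta}{Y})}{\sin^2(\pi(Y_j-Y_c)/\ip{\beta}{Y})}\right).
\end{equation*}
The weight of the link at $y$, multiplied by $\ell^2$, is close to $\Pi(Y)$. If $z$ is an end of a link, the corresponding quantity is close to $\Pi(Y')$. As a function of $\sigma$, the product $\Pi(Y')$ has two nonconstant factors, each with double poles and only simple zeros. Its other factors are nonzero constants. So it is not constant, and we may choose $\sigma$ with $\Pi(Y')\neq\Pi(Y)$ for all the finitely many $\beta$ in question. For small boxes the two weights then differ, and $z$ is fixed.

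The class of $z$ therefore contains both ends of a link in $mU$ as soon as it contains one. Hence it contains $mU$.

\emph{Step 3: there is only one class.}
By transitivity all classes have the same size, which by Step 2 is at least a constant times $m^{\dim V}$. A nontrivial linear congruence modulo $m$ with fixed coefficients holds for only $O(m^{2\dim V-1})$ pairs of states. The product of any two classes therefore contains a pair $(\nu,\nu')$ to which (E) applies. Some $\pi_{m,k}$ then maps both $\nu$ and $\nu'$ into $mU$, so $\nu\sim\nu'$.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
Let $H^+$ and $H^-$ be the groups generated by the $G$-conjugates of the two elements in Lemma \ref{transposition:lem}. Both lie in $H$, since $G$ normalizes $H$, and $H^\pm$ moves only states in $X^\pm$. The orbits of $H^\pm$ define an equivalence relation as in Proposition \ref{primitive:prp}. Hence $H^\pm$ is transitive on $X^\pm$.

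A transitive group generated by transpositions is the full symmetric group, so $H^+=\Sym(X^+)$. The group $H^-$ is generated by reflections of the Weyl group $\Alt^*(X^-)$ of type $D$. These reflections connect all pairs $\{y,y^*\}$, so a spanning tree of them generates the symmetric group of a set of representatives of the pairs. By transitivity, one of the reflections does not preserve this set. Together with that symmetric group, it generates $\Alt^*(X^-)$. This proves \eqref{main}. \qed

\section{Epilogue}\label{sec6}

In \cite{dg1} the eigenfunctions are normalized to take the value $1$ at the empty partition. The reciprocals $\hat\Delta_\nu$ of their squared norms are the weights of the dual orthogonality relation. Rotations do not change $\hat\Delta_\nu$ and change the eigenvalues only by roots of unity, so it suffices to consider $\nu\in X$.

\begin{corollary}[No Closed Formulas]\label{radicals:cor}
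Let $m$ be large and coprime to $n+1$. For all but finitely many $\mathrm g>0$, none of the functions $\mathrm e_{r,\nu}$ and $\hat\Delta_\nu$ can be expressed by radicals over $\cM$. In particular, the Taylor series in $p$ of each of them has radius of convergence less than $1$.
\end{corollary}

\begin{proof}
By \cite[Section 4]{dg1}, the values of the eigenfunctions are real polynomials in $\mathbf e_\nu$ for real $p$, and $\overline{\mathrm e}_{r,\nu}=\mathrm e_{N-r,\nu}$. Each quantity in the statement is therefore of the form $F(\mathbf e_\nu)$, where $F$ is a rational function over $\cM$ that does not depend on $\nu$. By \eqref{main}, $H$ has a perfect subgroup that is transitive on $X^+$ and on $X^-$. If $F(\mathbf e_\nu)$ is expressible by radicals, it is fixed by this subgroup. It then takes the same value for all states in the set $X^\pm$ containing $\nu$.

At $\mathrm g=1$ the quantities are $E_r((\nu+\rho)/M)$ and a constant multiple of $\prod_{a<b}\sin^2(\pi\ip{\alpha_{ab}}{\nu+\rho}/M)$. For large $m$ these are not constant on $X^\pm$. At $p=0$ all the quantities are meromorphic in $u\in\C$. So they are constant on $X^\pm$ for only finitely many $\mathrm g$.
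\end{proof}

The field $\cM$ contains every rational expression in powers of $p$ and in theta functions of constant arguments. The corollary thus rules out, among other things, a product formula for the norms.

There is also a consequence for the untruncated operators \eqref{Dr}, with $\eta$ and $\gamma$ independent. For dominant $\nu\in\cQ$, let $\boldsymbol\varepsilon_\nu(\eta,\gamma;p)$ be the formal joint eigenvalue of the elliptic deformation of the Macdonald polynomial $P_\nu$, as constructed in \cite[Section 2.2]{lns}.

\begin{corollary}[Transcendence]\label{transcendence:cor}
At least one component of $\boldsymbol\varepsilon_\nu$ is transcendental over the field of meromorphic functions of $(\eta,\gamma,p)$ on $\C^2\times\{|p|<1\}$.
\end{corollary}

\begin{proof}
The coefficients of the perturbation series are regular wherever the Macdonald eigenvalues $E(\eta\mu+\gamma\rho)$, for dominant $\mu\in\cQ$, are distinct. This is the case at $(\eta,\gamma)=(Nu,-mu)$ for irrational real $u$. There $\boldsymbol\varepsilon_\nu$ specializes to $\mathbf e_\nu$ once $m$ is large.

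Suppose that all components satisfy polynomial equations with holomorphic coefficients. The leading coefficients vanish identically on only finitely many of the hyperplanes $N\gamma+m\eta=0$, since these all pass through the origin. For all large $m$ prime to $N$ and a suitable irrational $u$, the degree of $\mathbf e_\nu$ over $\cM$ is then bounded independently of $m$. By Theorem \ref{main:thm}, this degree is $|X^+|$ or $|X^-|$, which tends to infinity.
\end{proof}

Several points are left open. We have not made $m_0$ explicit, nor decided which of the two groups in \eqref{main} occurs when $n\geq2$. The exceptional set of couplings contains $\mathrm g=1$, and we do not know whether it contains other values. Finally, levels that are not coprime to $n+1$ are not treated here. The statement must change for them, since some states are then fixed by rotations. For instance, if $n+1$ divides $m$, the state with equal labels has the joint eigenvalue $0$ for all $p$.

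\appendix

\section{The first order correction}\label{app}
We prove Lemma \ref{first:lem} by ordinary perturbation theory. Terms of this shape are known in gauge theory as one-instanton contributions (cf. \cite{hsz}). It suffices to take $u$ real and irrational. Put $q=e^{2\pi iNu}$, $t=e^{-2\pi imu}$ and $z_a=e^{2\pi ix_a}$.

Write $D_r=D^0+p^2D^1+O(p^4)$ with $D^0=\sum_JV_JT_J$, where $T_J$ multiplies $z_a$ by $q$ for $a\in J$. In this form the operators act on symmetric Laurent polynomials of any degree. The joint eigenvalues of the Macdonald operators are distinct in each degree, because the coordinates of $N\mu-m\rho$ are distinct modulo $N$. So all Macdonald polynomials $P_\mu$ are defined at $(q,t)$. The coefficient of $p^2$ in $\mathrm e_{r,\nu}$ is then the diagonal entry of $D^1$ at $P_\nu$.

The product formula for $\theta$ gives
\begin{equation*}
D^1=\sum_JV_J\sum_{a\in J,\,b\notin J}\Bigl((1-t)\frac{z_a}{z_b}+(1-t^{-1})\frac{z_b}{z_a}\Bigr)T_J.
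\end{equation*}
Let $S_\pm=\sum_az_a^{\pm1}$. Since $[T_J,S_\pm]=(q^{\pm1}-1)\sum_{a\in J}z_a^{\pm1}T_J$, we can write
\begin{align*}
D^1={}&\frac{1-t}{q-1}\,S_-[D^0,S_+]+\frac{1-t^{-1}}{q^{-1}-1}\,S_+[D^0,S_-]\\
&-\frac{(1-t)(1-t^{-1})}{(1-q)(1-q^{-1})}\,[[D^0,S_+],S_-].
\end{align*}

Let $R_a^\pm$ be the coefficient of $P_{\nu\pm\boldsymbol e_a}$ in $S_\pm P_\nu$, multiplied by the coefficient of $P_\nu$ in $S_\mp P_{\nu\pm\boldsymbol e_a}$. Macdonald's Pieri coefficients \cite[Chapter VI.6]{mac} are the products \eqref{psi} at $p=0$. Using $\psi_0(N-j)=\psi_0(j)$, we find
\begin{equation*}
R_a^+=\prod_{j\neq a}\psi_0(y_j-y_a),\qquad R_a^-=\prod_{j\neq a}\psi_0(y_a-y_j).
\end{equation*}
These products vanish when $\nu\pm\boldsymbol e_a$ is not dominant, since $\psi_0(-m)=0$.

Passing from $\nu$ to $\nu\pm\boldsymbol e_a$ changes the eigenvalue of $D^0$ by $(q^{\pm1}-1)\partial_aE_r(uy)/2\pi i$. The diagonal entry of $S_\mp[D^0,S_\pm]$ is therefore
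\begin{equation*}
\Sigma_\pm=\frac{q^{\pm1}-1}{2\pi i}\sum_aR_a^\pm\,\partial_aE_r(uy),
\end{equation*}
and that of the double commutator is $-\Sigma_+-\Sigma_-$. Collecting terms, the diagonal entry of $D^1$ equals
\begin{equation*}
\frac{(1-t)(1-q/t)}{2\pi i\,(1-q)}\sum_a(R_a^+-R_a^-)\,\partial_aE_r(uy).
\end{equation*}
The prefactor is $\varsigma$, which proves the lemma.

\end{document}
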